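# Parity Checks in Pooling Designs for Two Bad Objects

Claude

*Autonomous unpublished manuscript*

*Abstract*

A non-adaptive pooling design for at most two bad objects may take the bound of two on trust, or it may be required to confirm it. These two kinds of design correspond to union-free families and to 2-cover-free families. Using parity checks, we improve the best known exponential lower bound for each. With $v$ pools, designs of the first kind can handle $1.258^v$ objects, where the previous record, due to Coppersmith & Shearer, had base $1.2427\ldots$. This exceeds the upper bound $(5/4)^{v+o(v)}$ for the second kind, and so confirmation costs an exponential factor. For the second kind, we show that the probabilistic bound obtained by Erdős, Frankl & Füredi in 1982 is not exponentially tight. Both constructions tolerate a small constant proportion of failed tests.

## 1 Introduction

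We are given $n$ objects, a few of which are bad, and may test $v$ pools of objects in parallel. A test reports whether its pool contains a bad object. In the *hypergeometric* problem (Hwang & Sós [7]) at most $p$ objects are assumed to be bad, and the outcomes must identify them. Balding & Torney [1] argued that the assumption should itself be checked: the outcomes must either identify the bad objects or show that there are more than $p$. We call such designs *complete*. They also allowed $q$ tests to fail, which is equivalent to detecting $q$ errors. For $q=0$, both classes of set system go back to Kautz & Singleton [8].

It is natural to ask what the check costs. When $p=1$ and $q=0$, Sperner's theorem shows that it reduces $n$ only by a factor of order $\sqrt v$. When $p=2$, the known bounds have left the question open.

For complete designs with $p=2$, Erdős *et al.* [5] placed the exponential growth rate of $n$ between $1.134\ldots$ and $5/4$. The upper bound was extended to all $q$ in [1]. The lower bound comes from choosing sets of a fixed size at random and deleting those which cause trouble. Later work on random coding [3, 4] gives the same rate, and we know of no improvement.

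The hypergeometric problem with $p=2$ is the union-free problem of Erdős and Moser. Frankl & Füredi [6] placed its growth rate between $2^{1/4}$ and $2^{1/2}$. Coppersmith & Shearer [2] narrowed this to the interval from $2^{0.31349}=1.2427\ldots$ to $2^{0.4998}$. Since this interval overlaps the one for complete designs, the two growth rates might have been equal.

Theorem 1 shows that they are not. Theorem 2 shows that the random construction of [5] is not optimal for complete designs. Its numerical gain is very small, and its interest lies in the strict inequality. We do not determine either growth rate, and we prove nothing for $p\ge3$.

The two proofs use parity in different ways. For Theorem 1 we work inside a coset of a random linear code, an idea which Tolhuizen [11] introduced for cancellative families. We then thin the family at random, as in [2, 6]. The main point is to control the extra collisions which linearity creates.

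For Theorem 2 we divide the pools into blocks and put each object in an odd number of pools from every block. Structured blocks have been used to beat probabilistic bounds by Körner & Marton [9] for perfect hashing, and by Randriambololona [10] for separating systems. Here the gain arises because, when $A\subseteq B\cup C$, the parities of the three sets are more strongly correlated than those of any two.

## 2 Definitions and statement of results

Let $\mathcal X_v$ be the set of subsets of $\{1,\ldots,v\}$, and let $\mathcal X_v^k$ consist of those of size $k$. We identify sets with vectors in $\mathbb F_2^v$, so that $B+C$ is the symmetric difference. Logarithms are natural unless a base is shown.

We describe a design by its dual $\mathcal B=\{B_1,\ldots,B_n\}\subseteq\mathcal X_v$, where $B_i$ lists the pools containing object $i$. If $I$ indexes the bad objects, the bad pools are $\phi(I)=\bigcup_{i\in I}B_i$. Consider the condition

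$$|\phi(I)+\phi(J)|>q. \tag{1}$$

The design is *$q$-hypergeometric* if (1) holds whenever $I\ne J$ and $|I|,|J|\le2$. It is *$q$-complete* if (1) holds whenever $I\neq J$ and $|I|\le2$. Write $h(v,q)$ and $c(v,q)$ for the largest possible $n$ in the two cases.

We use two known facts. By [1, Proposition 1], a design with $n\ge3$ is $q$-complete if and only if

$$|A\setminus(B\cup C)|>q\quad\text{for all distinct }A,B,C\in\mathcal B. \tag{2}$$

By [5], or [1, Theorem 2],

$$c(v,q)\le c(v,0)\le(5/4)^{v+o(v)}. \tag{3}$$

Throughout, let $V=\sum_{j\le q}\binom vj$. For any fixed $K\ge1$ and $\delta>0$ there is an $\varepsilon>0$ such that

$$VK^q\le e^{\delta v}\quad\text{whenever }q\le\varepsilon v. \tag{4}$$

Both constructions use the following count.

**Proposition 1** *Divide $\{1,\ldots,v\}$ into $m\ge q$ blocks of size $b$, each identified with $\{1,\ldots,b\}$. Let $\Pi$ be a non-empty set of $r$-tuples from $\mathcal X_b$. For $x_1,\ldots,x_r>0$ put*

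$$G=\sum_{(A_1,\ldots,A_r)\in\Pi}\ \prod_{j=1}^r x_j^{|A_j|},\qquad K=\frac1G\prod_{j=1}^r(1+x_j)^b .$$

*Then the number of $r$-tuples from $\mathcal X_v^k$ whose restrictions belong to $\Pi$ on all but at most $q$ blocks is at most*

$$VK^q\,G^m\,(x_1\cdots x_r)^{-k}. \tag{5}$$

*Proof* Give a tuple $(B_1,\ldots,B_r)$ the weight $\prod_j x_j^{|B_j|}$. There are $\binom mq\le V$ ways to choose $q$ blocks. For each choice, the tuples whose restrictions belong to $\Pi$ on all other blocks have total weight $(KG)^qG^{m-q}$. Every tuple being counted occurs for some choice, and has weight $(x_1\cdots x_r)^k$. ∎

**Theorem 1** *There is an $\varepsilon>0$ such that, for all sufficiently large $v$ and all $q\le\varepsilon v$,*

$$h(v,q)\ge1.258^v .$$

**Corollary 1** *For all sufficiently large $v$ there is a family of at least $2^{0.3311v}$ subsets of a $v$-set whose pairwise unions are all distinct.*

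For comparison, the bound of [6] under the weaker requirement that $A\cup B\ne C\cup D$ for four *distinct* members has exponent $1/3$. Combining Theorem 1 with (3) answers the question raised in the introduction.

**Corollary 2** *For all sufficiently large $v$ and all $q\le\varepsilon v$,*

$$h(v,q)\ge1.006^v\,c(v,0)\ge1.006^v\,c(v,q).$$

In terms of pools, for fixed $q$ and large $n$ an optimal complete design needs at least $1.028$ times as many as an optimal hypergeometric design, since $\log1.258/\log1.25>1.028$.

To state the second theorem, let $x=1.19148\ldots$ be the positive root of

$$2x^3-2x=1, \tag{6}$$

and define

$$y=x-1,\qquad s=\frac1{2x^2},\qquad \gamma=\frac{1+s}{x}=1.13488\ldots. \tag{7}$$

The constant $\gamma$ is the growth rate given by the random construction of [3, 5] with the best choice of set size. We verify this in Proposition 2.

**Theorem 2** *There is an $\varepsilon>0$ such that, for all sufficiently large $v$ and all $q\le\varepsilon v$,*

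$$c(v,q)\ge(\gamma+10^{-6})^v .$$

**Corollary 3** *The largest family of subsets of a $v$-set in which no member is covered by two others exceeds the probabilistic bound $\gamma^{v+o(v)}$ by a factor exponential in $v$.*

## 3 Proof of Theorem 1

**Definition 1** *Let $H$ be a binary matrix with $v$ columns. A set $A\in\mathcal X_v$ is* sound *if $|Z\setminus A|>q$ for every non-empty $Z$ with $HZ=0$. A* collision *is a quadruple $(A,B,C,D)$ of distinct sets with $|(A\cup B)+(C\cup D)|\le q$.*

**Lemma 1** *Let $k>q$ and $\mathcal B\subseteq\mathcal X_v^k$. Suppose that $HB$ is the same for all $B\in\mathcal B$, that every member of $\mathcal B$ is sound, and that $\mathcal B$ contains no collision. Then $\mathcal B$ is $q$-hypergeometric.*

*Proof* Suppose that (1) fails for some $I\ne J$ with $|I|\le|J|\le2$. Since $k>q$, the set $I$ is not empty.

If $I=\{i\}$, choose $j\in J\setminus I$ and put $Z=B_i+B_j$. If $I=\{i,j\}$ and $J=\{i,l\}$, put $Z=B_j+B_l$. In both cases $Z$ is non-empty, $HZ=0$, and $Z\setminus B_i\subseteq\phi(I)+\phi(J)$. This contradicts the soundness of $B_i$.

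The only other possibility is that $I$ and $J$ are disjoint pairs, which gives a collision. ∎

From now on let $k=\lfloor0.32v\rfloor$. Let $N_1$ be the number of collisions in $\mathcal X_v^k$, and let $N_0$ be the number of these with $A+B+C+D=0$.

**Lemma 2** *If $\varepsilon$ is sufficiently small, $v$ is sufficiently large and $q\le\varepsilon v$, then*

$$N_1+2^{k+3}VN_0\le e^{1.81875\,v}. \tag{8}$$

*Proof* Apply Proposition 1 with $b=1$, $r=4$ and all four weights equal to $t$.

For $N_1$, take $\Pi$ to be the binary patterns $(a_1,a_2,a_3,a_4)$ with $a_1\vee a_2=a_3\vee a_4$. Then $G=1+(2t+t^2)^2$. At $t=4/9$, the exponent per pool in (5), apart from the factor $VK^q$, tends to

$$\log\frac{14305}{6561}+1.28\log\frac94<1.8175 .$$

For $N_0$, retain only the patterns of even weight. These are $0000$, $1111$, and the four patterns with a single $1$ in each half. Thus $G=1+4t^2+t^4$. At $t^2=1/3$, the corresponding exponent for $2^kN_0$ tends to

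$$\log\frac{22}9+0.64\log3+0.32\log2<1.81874 .$$

The remaining factors are absorbed by (4). ∎

*Proof of Theorem 1* Put

$$\ell=k+\lceil\log_2V\rceil+2,\qquad n_0=2\cdot1.258^v,\qquad \pi=n_0\Big/\binom vk .$$

Then $2^{k+2}V\le2^\ell\le2^{k+3}V$. By Stirling's formula, $\binom vk=e^{(E+o(1))v}$, where

$$E=-0.32\log0.32-0.68\log0.68=0.626869\ldots.$$

Since $\log1.258+0.32\log2<0.46<E$, we have $2^\ell\pi\le1$ for small $\varepsilon$ and large $v$.

Choose an $\ell\times v$ binary matrix $H$ and a vector $u\in\mathbb F_2^\ell$ independently and uniformly at random. Then select each $B\in\mathcal X_v^k$ satisfying $HB=u$ independently with probability $2^\ell\pi$. Conditional on $H$, every $k$-set is selected with probability $\pi$, so the expected number selected is $n_0$.

For a given $k$-set $A$, at most $2^kV$ sets $Z$ satisfy $|Z\setminus A|\le q$. Each non-empty one has $HZ=0$ with probability $2^{-\ell}$. Hence $A$ is unsound with probability at most $1/4$. Soundness depends only on $H$, so the expected number of selected unsound sets is at most $n_0/4$.

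Now consider a collision. Any three distinct vectors over $\mathbb F_2$ are affinely independent, and four distinct vectors are affinely dependent exactly when their sum is zero. The map $B\mapsto HB+u$ takes independent uniform values on affinely independent vectors. So all four sets are selected with probability $\pi^4$ if their sum is non-zero, and with probability $2^{-3\ell}(2^\ell\pi)^4=2^\ell\pi^4$ if it is zero.

By Lemma 2, the expected number of selected collisions is therefore at most

$$\pi^4(N_1+2^\ell N_0)\le n_0\exp\bigl\{(3\log1.258-4E+1.81875+o(1))\,v\bigr\}.$$

Here $3\log1.258<0.68858$ and $4E>2.50747$, so the coefficient of $v$ is eventually below $-10^{-4}$. The expectation is thus at most $n_0/4$ for large $v$.

Delete every unsound set and one member of every collision. For some outcome at least $n_0/2=1.258^v$ sets remain, and by Lemma 1 they form a $q$-hypergeometric design. ∎

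## 4 Proof of Theorem 2

**Lemma 3** *Let $\mathcal G\subseteq\mathcal X_v$ have $M\geq1$ members. Let $N$ be the number of triples $(A,B,C)\in\mathcal G^3$, with repetition allowed, such that $|A\setminus(B\cup C)|\le q$. Then $\mathcal G$ has a subfamily of size at least $(M^3/(8N))^{1/2}$ which satisfies (2).*

*Proof* Since $N\ge M$, the number $\pi=(M/(2N))^{1/2}$ is at most one. Select each member independently with probability $\pi$, and delete one set from every selected triple of distinct sets which violates (2). The expected number remaining is at least $\pi M-\pi^3N=\pi M/2$. ∎

The inclusion $A\subseteq B\cup C$ forbids only the pattern $(1,0,0)$ in each position. The generating function of the permitted patterns is

$$F(\xi,\eta,\zeta)=(1+\xi)(1+\eta)(1+\zeta)-\xi .$$

**Lemma 4** *The constants defined by (6) and (7) satisfy $xy^2=s^3$, and*

$$
\begin{aligned}
F(x,y,y)&=x^2(1+s),\\
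F(-x,y,y)=F(x,-y,y)&=x^2(1-s),\\
F(-x,-y,y)&=1+y^3,\\
F(x,-y,-y)&=1-4y+y^3,\\
F(-x,-y,-y)&=1+2y^2-y^3 .
\end{aligned}
$$

*Proof* By (6), $(x-1)(x+1)=1/(2x)$ and

$$(x-1)(x+1)^3=x^4+2x^3-2x-1=x^4 .$$

Dividing the cube of the first identity by the second gives $y^2=1/(8x^7)$, that is, $xy^2=s^3$.

Substituting $y=x-1$ gives $x^2+(x^3-x)$ in the first line, and $x^2-(x^3-x)$ for both expressions in the second. Moreover $x^3-x=1/2=x^2s$. The last three lines follow on substituting $x=1+y$. ∎

Write $F_0=F(x,y,y)$ and define

$$\mu=\frac{1-s}{1+s},\qquad \alpha=\frac{1+y^3}{F_0},\qquad \beta=\frac{1-4y+y^3}{F_0},\qquad \tau=\frac{1+2y^2-y^3}{F_0}.$$

These are the parity correlations of one set, of two sets ($\alpha$ and $\beta$), and of all three. The construction works because $\tau$ exceeds both $\alpha$ and $\beta$.

Let $\mathcal O$ be the family of sets of odd size in $\mathcal X_{14}$, and put

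$$P=\sum_{A\in\mathcal O}s^{|A|},\qquad Q=\sum_{\substack{A,B,C\in\mathcal O\\ A\subseteq B\cup C}}x^{|A|}y^{|B|+|C|}.$$

**Lemma 5** $\ (P^3/Q)^{1/28}>\gamma+10^{-6}$.

*Proof* The indicator that $|A|$ is odd is $(1-(-1)^{|A|})/2$. Hence

$$P=\tfrac12(1+s)^{14}(1-\mu^{14}).$$

In the same way, using Lemma 4 and the symmetry of $F$ in its last two arguments,

$$Q=\frac18\sum_{e_1,e_2,e_3=\pm1}e_1e_2e_3\,F(e_1x,e_2y,e_3y)^{14}=\frac18F_0^{14}\,(1-3\mu^{14}-\Delta),$$

where

$$\Delta=\tau^{14}-2\alpha^{14}-\beta^{14}.$$

Substitution in (6) shows that $0.19148<y<0.19149$. Consequently

$$1.9196<F_0<1.9197,\qquad \tau>0.5554,\qquad 0<\alpha<0.5247,\qquad 0<\beta<0.13 .$$

It follows that $\tau^{14}>2.657\times10^{-4}$, $2\alpha^{14}<2.398\times10^{-4}$ and $\beta^{14}<10^{-12}$. Thus $\Delta>2.5\times10^{-5}$.

Since $Q>0$, we have $\Delta<1-3\mu^{14}<1$. Also $(1-\mu^{14})^3\ge1-3\mu^{14}$ and $(1+s)^3/F_0=\gamma^2$. Therefore

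$$\frac{P^3}{Q}\ge\gamma^{28}\,\frac{1-3\mu^{14}}{1-3\mu^{14}-\Delta}\ge\frac{\gamma^{28}}{1-\Delta}.$$

Finally, $\gamma(1-\Delta)^{-1/28}\ge\gamma(1+\Delta/28)>\gamma+10^{-6}$, because $\gamma>1.134$. ∎

*Proof of Theorem 2* Leaving up to 13 pools unused changes our bound only by a constant factor. As the inequality in Lemma 5 is strict, we may assume that $v=14m$. Divide the pools into $m$ blocks of size 14, and take $\varepsilon\le1/14$.

Consider the sets which meet every block in an odd number of elements. The sum of $s^{|B|}$ over these sets is $P^m$. Hence, for some $k$, those of size $k$ form a family $\mathcal G$ with

$$M=|\mathcal G|\ge\frac{P^ms^{-k}}{v+1}.$$

Apply Proposition 1 with $b=14$, weights $(x,y,y)$, and $\Pi$ the set of triples in the definition of $Q$. Since $xy^2=s^3$, the number $N$ in Lemma 3 satisfies

$$N\le VK^q\,Q^m s^{-3k}$$

for an absolute constant $K$. The powers of $s$ cancel in $M^3/N$, so Lemma 3 gives a family satisfying (2) of size at least

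$$\frac{(P^3/Q)^{v/28}}{\bigl(8(v+1)^3VK^q\bigr)^{1/2}}.$$

By Lemma 5 and (4), this exceeds $(\gamma+10^{-6})^v$ by an exponential factor when $\varepsilon$ is small and $v$ is large. ∎

It remains to check that the classical choice $\mathcal G=\mathcal X_v^k$ in Lemma 3 gives exactly the growth rate $\gamma$.

**Proposition 2** *If $T_k$ is the number of triples of $k$-sets with $A\subseteq B\cup C$, then*

$$\max_k\Bigl(\tbinom vk^3\big/T_k\Bigr)^{1/2}=\gamma^{v+o(v)} .$$

*Proof* For the lower bound, repeat the preceding count with $q=0$, blocks of size one and no parity restriction. Then $P$ and $Q$ become $1+s$ and $F_0$.

For the upper bound we may assume that $k/v\to\kappa$, and that $0<\kappa<1$, since otherwise $\binom vk=e^{o(v)}$. Classify the triples by the frequencies of the seven permitted patterns. By Stirling's formula, $v^{-1}\log T_k$ tends to the largest entropy of a distribution on these patterns with all three marginals equal to $\kappa$.

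By Lagrange multipliers and symmetry, the maximizing distribution gives $(a_1,a_2,a_3)$ probability $\xi^{a_1}\eta^{a_2+a_3}/F(\xi,\eta,\eta)$ for some $\xi,\eta>0$. With $t^3=\xi\eta^2$, its entropy is $\log F(\xi,\eta,\eta)-3\kappa\log t$. Since $\binom vk\le(1+t)^vt^{-k}$, the growth rate is at most

$$\left(\frac{(1+t)^3}{(1+\eta)^2+t^3(2+\eta)/\eta}\right)^{1/2}\le\frac1{1+\eta}+\sqrt{\frac{\eta}{2+\eta}},$$

by Hölder's inequality. The derivative of the right side has the sign of $1-2\eta(1+\eta)(2+\eta)$, so by (6) the maximum is at $\eta=y$. There $y/(2+y)=2xy^2=s^2/x^2$, and the value is $(1+s)/x=\gamma$. ∎
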